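\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}
\usepackage{slashed}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cent}{\mathcal{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Dirac}{\slashed{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wres}{Wres}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\newcommand{\Dix}{\Tr_\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}

\begin{document}

\title{On the Einstein--Hilbert Action of semi-Riemannian Spectral Triples}
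\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Strohmaier recovered the volume form and the signature of a compact
semi-Riemannian spin manifold from its Dirac operator $D$ and the elliptic
operator $\Delta_\J$ attached to an admissible fundamental symmetry $\J$. We
extend his theorem to all Hadamard coefficients. In every signature and for
every admissible $\J$, the $m$-th coefficient is an explicit linear combination
of coefficients in the trace expansions of $D^{2j}e^{-t\Delta_\J^2}$ with
$j\le 5m$. In dimension at least three this expresses the Einstein--Hilbert
action by Wodzicki residues with $j\le5$, and for indefinite metrics the bound
$5$ is sharp. A limit formula covers fundamental symmetries which are not
admissible. We also determine the admissible fundamental symmetries of the
noncommutative tori with arbitrary center, and prove the integration and
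signature formulas which Strohmaier conjectured for them.
\end{abstract}

{\small \bf Mathematics Subject Classification (2020):} 58B34, 58J42, 58J35, 53C50

\section{Introduction}

On a compact Riemannian spin manifold of dimension $n\ge3$, both terms of the
gravitational action are spectral invariants of the Dirac operator. The volume
is a multiple of the Dixmier trace of $|\Dirac|^{-n}$ (see \cite{Connes}), and
the integral of the scalar curvature $R$ is a multiple of the Wodzicki residue
of $|\Dirac|^{2-n}$ (see \cite{Kastler,KW}). These statements rest on
ellipticity, which fails for an indefinite metric. In Strohmaier's theory of
semi-Riemannian spectral triples \cite{S} the Dirac operator $D$ acts on a Krein
space, and an elliptic operator $\Delta_\J$ is built from $D$ and a fundamental
symmetry $\J$. There is no preferred $\J$, so one has to find expressions which
do not depend on it. Strohmaier found two of them, which give the integral of a
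function and the signature. He asked whether the Einstein--Hilbert action can be
obtained too, and suggested that $\Wres(D^2\Delta_\J^{-n})$ might have to be
averaged over $\J$. He also conjectured that his formulas for noncommutative
tori with trivial center extend to all noncommutative tori.

Since then curvature has been extracted from non-elliptic operators under global
hypotheses. Strohmaier and Zelditch \cite{SZ} treat stationary spacetimes. Dang
and Wrochna \cite{DW1,DW2} construct complex powers of the wave operator on
non-trapping Lorentzian scattering spaces and find the Hadamard coefficients in
their residues. This was extended to Dirac operators on small perturbations of
Minkowski space by Dang, Vasy and Wrochna \cite{DVW}, and to non-trapping
scattering spaces of any dimension and signature by Sadat Kyaee \cite{SK}. Ronge
\cite{Ronge} writes the Hadamard coefficients of a globally hyperbolic spacetime
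as finite combinations of expansion coefficients of Green's operators. These
hypotheses exclude compact manifolds. On compact manifolds, Liu and Wang
\cite{LW} and Wei and Wang \cite{WW} computed the analogues of
$\Wres(D^2\Delta_\J^{-n})$ for functions and for forms. Their ``bimetric''
actions depend on the auxiliary Riemannian metric.

Here we answer Strohmaier's question. No average is needed, since the dependence
on $\J$ cancels in a finite sum which involves higher powers of $D^2$. For
example, on a compact Lorentzian spin manifold of dimension four every
admissible $\J$ satisfies
\begin{gather}\label{four}
 \int_M R=-3\pi^2\bigl(15(W_0+W_1)-20(W_2+W_3)+8(W_4+W_5)\bigr),
\end{gather}
where $W_j=\Wres(D^{2j}\Delta_\J^{-2-2j})$. Theorem \ref{main} gives such a
formula for the $m$-th Hadamard coefficient, for all $m$, in all dimensions and
signatures. Its case $m=0$ contains both formulas of Strohmaier. Nothing is
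assumed about causality, symmetries or the geodesic flow, and compactness can be
dropped as well. In contrast to \cite{DW1,DVW,SK} we do not construct complex
powers of the non-elliptic operator; only its positive integer powers occur. We
also show that the number of powers in the formula for $\int_M R$ is optimal,
remove the admissibility hypothesis at the cost of a limit, and prove the
conjecture on noncommutative tori.

The proof uses the formal product $e^{-sP}e^{-tQ}$ with $P=\Dirac^2$ and
$Q=\Delta_\J^2$. For two elliptic operators such products were studied by
Avramidi \cite{Av}. Continuing heat coefficients in the metric from one signature
to another is also a known idea (see \cite{Moretti,BN}). The new point is that
the continued coefficients lie in a fixed space of dimension $5m+1$. The
continuation can therefore be carried out exactly from finitely many Taylor
coefficients, and these are spectral data.

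Sections 2 and 3 collect what we need about semi-Riemannian spectral triples and
Hadamard coefficients. The main theorem is proved in section 4 and its sharpness
in section 5. Section 6 deals with non-admissible fundamental symmetries and
section 7 with the noncommutative tori.

\section{Semi-Riemannian spectral triples}

We use the conventions of \cite{S} and the numbering of its arXiv version. A
semi-Riemannian spectral triple $(\alg,D,\Hilbert)$ is given by a Krein space
$\Hilbert$, a $*$-algebra $\alg$ of bounded operators with $a^*=a^+$, and a
Krein-selfadjoint operator $D$ which has bounded commutators with $\alg$. Here
${}^+$ is the adjoint for the indefinite product $(\cdot,\cdot)$. We write $\chi$
for the grading, with $\chi=1$ in the odd case. A fundamental symmetry is an
involution $\J=\J^+$ for which $(\cdot,\J\cdot)$ is a Hilbert space product. The
adjoint of $D$ for this product is $D^*=\J D\J$, and one sets
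\begin{gather*}
 \Delta_\J=\bigl(1+\tfrac12(D^*D+DD^*)\bigr)^{1/2},
\end{gather*}
where the sum is a sum of quadratic forms. A smooth triple comes with a
distinguished scale of Sobolev spaces, and $\J$ is called smooth if the powers
of $\Delta_\J$ define this scale. Let $\pi(\Omega^p\alg)$ be the span of the
operators $a_0[D,a_1]\cdots[D,a_p]$. The junk forms are the operators
$\pi(d\eta)$, where $\eta$ is a universal form with $\pi(\eta)=0$.

\begin{definition}[\cite{S}]
 A smooth fundamental symmetry $\J$ is admissible if it commutes with $\alg$,
 satisfies $\J\chi\J=\chi^+$, and conjugation by $\J$ preserves
 $\pi(\Omega^p\alg)$ and the junk forms of degree $p$ for all $p$.
\end{definition}

Let $(M,g)$ be a compact oriented and time-oriented semi-Riemannian spin
manifold of signature $(n,k)$. This means that $M$ has dimension $n$ and that
$g$ has $k$ negative and $l=n-k$ positive directions. Integrals and integral
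kernels refer to the volume form of $g$. Clifford multiplication on the spinor
bundle $S$ satisfies $\gamma(\xi)^2=g(\xi,\xi)$ and
$\gamma(\xi)^+=(-1)^k\gamma(\xi)$. The canonical triple of $M$ is
\begin{gather*}
 \alg=C^\infty(M),\qquad \Hilbert=L^2(M,S),\qquad D=\I^k\Dirac,\qquad
 \Dirac=-\I\gamma\circ\nabla .
\end{gather*}
A spacelike reflection is a $g$-orthogonal involution $r$ of $TM$ for which
$g^r=g(\cdot,r\cdot)$ is Riemannian. The metrics $g$ and $g^r$ have the same
volume form. Each $r$ determines a fundamental symmetry $\J_r\in\Gamma(\End S)$
with
\begin{gather}\label{Jr}
 \J_r\gamma(\xi)\J_r=(-1)^k\gamma(r\xi),
\end{gather}
and $\Delta_{\J_r}^2$ is a differential operator with principal symbol
$g^r(\xi,\xi)$.

\begin{theorem}[Strohmaier {\cite[Theorems 6.7, 6.8]{S}}]\label{old}
 The admissible fundamental symmetries of the canonical triple are exactly the
 $\J_r$. For each of them and each $f\in C^\infty(M)$,
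 \begin{gather*}
  c(n)\Dix(f\Delta_\J^{-n})=\int_M f,\\
  \Dix(fD^2\Delta_\J^{-n-2})=(-1)^k\frac{n-2k}{n}\Dix(f\Delta_\J^{-n}),
 \end{gather*}
 where $c(n)=2^{n-[n/2]-1}\pi^{n/2}n\Gamma(n/2)$.
\end{theorem}

We normalize the residue by $\Wres X=(2\pi)^{-n}\int_{S^*M}\tr\sigma_{-n}(X)$.
Connes' trace theorem \cite{Connes} then reads $\Wres X=n\Dix X$ for $X$ of order
$-n$. Let $X$ be a differential operator, $Q$ a positive invertible elliptic
differential operator of order two, and $z>0$. The Mellin transform shows that
the coefficient of $t^{-z}$ in the expansion of $\Tr(Xe^{-tQ})$ as $t\to0$ is
\begin{gather}\label{mellin}
 \tfrac12\Gamma(z)\Wres(XQ^{-z})
\end{gather}
(see \cite{Wodzicki}). The normalized fibre trace is denoted by $\tr_0$.

\section{Hadamard coefficients}

Let $h$ be a metric of any signature. A generalized Laplacian for $h$ is a second
order differential operator $L$ on a vector bundle $E$ with principal symbol
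$h(\xi,\xi)\,\mathrm{id}$. Fix a point $x_0$ and put
$\varrho(x)=h(\exp_{x_0}^{-1}x,\exp_{x_0}^{-1}x)$. Near $x_0$ there are unique
smooth sections $A_m$ of $\mathrm{Hom}(E_{x_0},E)$ with $A_0(x_0)=1$ such that
\begin{gather}\label{had}
 \tau^{-n/2}e^{-\varrho(x)/4\tau}\sum_{m\ge0}\tau^mA_m(x)
\end{gather}
is formally annihilated by $\partial_\tau+L$. They are found by integrating
Hadamard's transport equations along the geodesics from $x_0$, which does not
involve the signature (see \cite[section 2.5]{BGV}, \cite[chapter 2]{BGP}).

\begin{definition}
 The $m$-th Hadamard coefficient of $L$ is the section of $\End E$ given by
 $a_m(L)(x_0)=A_m(x_0)$.
\end{definition}

If $h$ is Riemannian and $M$ is compact, then $(4\pi)^{-n/2}$ times the series
(\ref{had}) is an asymptotic expansion of the kernel $e^{-\tau L}(x,x_0)$. This
expansion is uniform in $x_0$ and may be differentiated any number of times
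(\cite[Theorem 2.30]{BGV}).

We need a way to recognize the series (\ref{had}) in arbitrary coordinates. It
uses the usual parabolic grading of local index theory (see \cite{Getzler}).
Trivialize $E$ and choose coordinates centred at $x_0$. Give $x$ the weight $1$,
$\partial_x$ the weight $-1$ and $\tau$ the weight $2$. Taylor expansion of the
coefficients gives $L\sim\sum_{\nu\ge0}L_\nu$, where $L_\nu$ is a matrix
combination of the monomials
\begin{gather}\label{mono}
 x^\alpha\partial_x^\beta,\qquad |\beta|\le2,\qquad |\alpha|-|\beta|=\nu-2 .
\end{gather}
In particular $L_0=-h^{ab}(0)\partial_a\partial_b$. Put
$G_h=\tau^{-n/2}\exp(-h_{ab}(0)x^ax^b/4\tau)$, and let $\mathcal F_w$ be the
space of matrix polynomials in $x,\tau,\tau^{-1}$ which are homogeneous of
weight $w$.

\begin{lem}\label{unique}
 There is exactly one sequence $F_w\in\mathcal F_w$, $w\ge0$, with $F_0=1$ and
 \begin{gather}\label{formal}
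  \partial_\tau(G_hF_w)+\sum_{\nu=0}^wL_\nu(G_hF_{w-\nu})=0 .
 \end{gather}
 The expansion of (\ref{had}) by weights is $G_h\sum_wF_w$, so that
 $F_{2m}(\tau,0)=\tau^ma_m(L)(x_0)$. Moreover $a_m(L)(x_0)$ is a polynomial in
 the $h_{ab}(0)$ and the Taylor coefficients of $L$, and this polynomial is the
 same in all signatures.
\end{lem}
\begin{proof}
 We have
 \begin{gather*}
  \tau\,G_h^{-1}(\partial_\tau+L_0)G_h=\tau\partial_\tau+x\cdot\partial_x+\tau L_0 .
 \end{gather*}
 This operator multiplies a monomial $\tau^ax^\alpha$ of weight $w$ by
 $a+|\alpha|=(w+|\alpha|)/2$ and adds terms of lower degree in $x$. For $w\ge1$
 it is therefore invertible on $\mathcal F_w$, and its inverse depends
 polynomially on the $h^{ab}(0)$. Hence (\ref{formal}) determines the $F_w$
 recursively, by universal polynomial expressions. The Taylor series of
 $(\varrho(x)-h_{ab}(0)x^ax^b)/\tau$ contains only terms of positive weight. So
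 (\ref{had}) expands as $G_h$ times a series with terms in $\mathcal F_w$ and
 leading term $1$, and these terms satisfy (\ref{formal}).
\end{proof}

It follows that the Riemannian formulas for $a_m$ hold in every signature. For
$L=-h^{ab}\nabla_a\nabla_b+V$ they give $a_0=1$ and $a_1=R/6-V$ (see
\cite{Gilkey}). By the Lichnerowicz formula,
\begin{gather}\label{a1}
 a_1(\Dirac^2)=-R/12 .
\end{gather}

\section{The Einstein--Hilbert action and the higher coefficients}

\subsection{A pair of generalized Laplacians}

For variables $s$ and $t$ we always write
\begin{gather*}
 u=t+s,\qquad v=t-s .
\end{gather*}
Let $\V_m$ be the space of rational functions $(uv)^{-2m}\Pi(s,t)$, where $\Pi$
is a homogeneous polynomial of degree $5m$. It has dimension $5m+1$, and its
elements are homogeneous of degree $m$.

\begin{pro}\label{key}
 Let $r$ be a spacelike reflection, and let $P$ and $Q$ be generalized Laplacians
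 on the same bundle $E$ for $g$ and $g^r$ respectively. Then there are unique
 $\Phi_m\in\V_m\otimes\Gamma(\End E)$ such that for all $j\ge0$, uniformly in $x$
 as $t\to0$,
 \begin{gather}\label{gen}
  (P^je^{-tQ})(x,x)\sim(4\pi)^{-n/2}\sum_{m\ge0}(-\partial_s)^j\big|_{s=0}
  \bigl(u^{-l/2}v^{-k/2}\Phi_m(s,t;x)\bigr).
 \end{gather}
 They satisfy $\Phi_m(1,0;x)=a_m(P)(x)$.
\end{pro}
\begin{proof}
 The $m$-th term of (\ref{gen}) is a multiple of $t^{m-j-n/2}$, and an element of
 $\V_m$ is determined by its first $5m+1$ Taylor coefficients at $s=0$. This
 gives uniqueness and smoothness in $x$, so it suffices to construct $\Phi_m$ at
 one point $x_0$. Let $p$ and $q$ be the principal symbols of $P$ and $Q$.
 Trivialize $E$ and take coordinates $x=(x_+,x_-)\in\rz^l\times\rz^k$ centred at
 $x_0$ with
 \begin{gather}\label{std}
  p(0,\xi)=|\xi_+|^2-|\xi_-|^2,\qquad q(0,\xi)=|\xi_+|^2+|\xi_-|^2 .
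 \end{gather}

 {\bf First step:} We construct the formal kernel of $e^{-sP}e^{-tQ}$. Put
 $\phi=u|\xi_+|^2+v|\xi_-|^2$. Expand $P\sim\sum P_\nu$ and $Q\sim\sum Q_\nu$ as
 in (\ref{mono}). Let $\tilde P_\nu$ and $\tilde Q_\nu$ be the operators on
 polynomials in $\xi$ which result from the substitution
 \begin{gather}\label{subst}
  x^a\mapsto\I\bigl(\partial_{\xi_a}-(\partial_{\xi_a}\phi)\bigr),\qquad
  \partial_{x^a}\mapsto\I\xi_a .
 \end{gather}
 Define matrix polynomials $B_w$ in $s,t,\xi$ by $B_0=1$ and
 \begin{gather}\label{rec}
  B_w(s,t)=-\sum_{\nu=1}^w\left(\int_0^t(\tilde Q_\nu B_{w-\nu})(0,t')\,dt'
  +\int_0^s(\tilde P_\nu B_{w-\nu})(s',t)\,ds'\right).
 \end{gather}
 If $s$ and $t$ have weight $2$ and $\xi$ has weight $-1$, then $B_w$ is
 homogeneous of weight $w$. For $|s|<t$ put
 \begin{gather*}
  K_w(s,t,x)=\pi^{-n/2}\int e^{\I x\cdot\xi-\phi}B_w\,d\xi=\G\,F_w(s,t,x),\\
  \G=u^{-l/2}v^{-k/2}\exp\Bigl(-\frac{|x_+|^2}{4u}-\frac{|x_-|^2}{4v}\Bigr).
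 \end{gather*}
 Here $F_w=\G^{-1}B_w(s,t,-\I\partial_x)\G$ is a polynomial in
 $x,s,t,u^{-1},v^{-1}$ of weight $w$, and $F_0=1$. The substitution (\ref{subst})
 is the Fourier transform followed by conjugation with $e^{\phi}$. Therefore
 (\ref{rec}) gives
 \begin{gather}
  \partial_sK_w+\sum_{\nu=0}^wP_\nu K_{w-\nu}=0,\label{Ps}\\
  \partial_tK_w+\sum_{\nu=0}^wQ_\nu K_{w-\nu}=0\quad\textrm{at }s=0 .\label{Qt}
 \end{gather}
 By (\ref{Qt}) and Lemma \ref{unique}, $\sum_wK_w(0,t,x)$ is the expansion by
 weights of the series (\ref{had}) for $Q$. By (\ref{Ps}), applying $P^j$ to
 $\sum_wK_w$ has the same effect as applying $(-\partial_s)^j$. Since the heat
 kernel expansion may be differentiated, we obtain
 \begin{gather*}
  (P^je^{-tQ})(x_0,x_0)\sim(4\pi)^{-n/2}\sum_w\bigl((-\partial_s)^jK_w\bigr)(0,t,0).
 \end{gather*}
 Now $F_w(s,t,0)=\langle B_w\rangle$, where $\langle\cdot\rangle$ is the mean for
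 the probability measure proportional to $e^{-\phi}d\xi$. For odd $w$ the
 polynomial $B_w$ is odd in $\xi$ and its mean vanishes. Hence (\ref{gen}) holds
 at $x_0$ with
 \begin{gather}\label{mean}
  \Phi_m(s,t;x_0)=F_{2m}(s,t,0)=\langle B_{2m}\rangle .
 \end{gather}
 This rational function is homogeneous of degree $m$. It is determined by
 (\ref{gen}), so it is the same for all coordinates which satisfy (\ref{std}).

 {\bf Second step:} We evaluate at $t=0$, which lies outside the region $|s|<t$.
 Divide (\ref{Ps}) by $\G$. In the resulting equations for the $F_w$, the
 function $\G$ enters only through
 \begin{gather*}
  \partial_s\log\G=-\frac l{2u}+\frac k{2v}+\frac{|x_+|^2}{4u^2}-\frac{|x_-|^2}{4v^2},
  \qquad
  \partial_x\log\G=-\Bigl(\frac{x_+}{2u},\frac{x_-}{2v}\Bigr).
 \end{gather*}
 The equations are thus identities between polynomials in $x,s,t,u^{-1},v^{-1}$,
 and they remain true wherever $uv\ne0$. They contain no derivative in $t$, so we
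 may put $t=0$, $u=s$, $v=-s$. The two expressions above then become the
 logarithmic derivatives of
 $G_g=s^{-n/2}\exp(-(|x_+|^2-|x_-|^2)/4s)$. Hence the $F_w(s,0,x)$ solve
 (\ref{formal}) for $L=P$ and $\tau=s$. Lemma \ref{unique} gives
 $\Phi_m(1,0;x_0)=a_m(P)(x_0)$.

 {\bf Third step:} We bound the poles of $\Phi_m$. For this we take normal
 coordinates for $g^r$, so that $\partial_xq(0,\xi)=0$. The functions
 $q_\pm=(q\pm p)/2$ are non-negative everywhere, because $r$ is a spacelike
 reflection. If $\xi_+=0$, then $x\mapsto q_+(x,\xi)$ has a minimum at $x=0$, and
 likewise for $\xi_-$ and $q_-$. The quadratic forms
 \begin{gather*}
  \partial_xp(0,\xi)=2\partial_xq_+(0,\xi)=-2\partial_xq_-(0,\xi)
 \end{gather*}
 therefore vanish for $\xi_+=0$ and for $\xi_-=0$, so they are bilinear in
 $(\xi_+,\xi_-)$. We claim that for $\nu\ge1$ each monomial
 $x^\alpha\partial_x^\beta$ of $P_\nu$ and $Q_\nu$ satisfies
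 \begin{gather}\label{deg}
  |\alpha|+|\beta_+|\le2\nu,\qquad|\alpha|+|\beta_-|\le2\nu .
 \end{gather}
 By (\ref{mono}) we have $|\alpha|+|\beta|=\nu-2+2|\beta|$, which is at most
 $2\nu$ unless $\nu=1$ and $|\beta|=2$. In that case we have just seen that
 $|\alpha|=|\beta_+|=|\beta_-|=1$. This proves (\ref{deg}).

 By (\ref{subst}) and (\ref{deg}), the operators $\tilde P_\nu$ and $\tilde Q_\nu$
 raise the degree in $\xi_+$ by at most $2\nu$, and the same is true for $\xi_-$.
 So $B_{2m}$ has degree at most $4m$ in $\xi_+$ and at most $4m$ in $\xi_-$. The
 mean $\langle\xi^\beta\rangle$ vanishes unless all exponents are even, and is
 then a constant times $u^{-|\beta_+|/2}v^{-|\beta_-|/2}$. Thus $(uv)^{2m}\Phi_m$
 is a polynomial in $s$ and $t$, which is homogeneous of degree $5m$.
\end{proof}

\subsection{The residue formula}

Let $\J$ be admissible. By Theorem \ref{old} we can apply Proposition \ref{key}
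to $P=\Dirac^2=(-1)^kD^2$ and $Q=\Delta_\J^2$. For $b\in\Gamma(\End S)$ we define
numbers $H_{m,j}(b)$ by
\begin{gather}\label{defH}
 \Tr\bigl(b\,\Dirac^{2j}e^{-t\Delta_\J^2}\bigr)\sim
 (4\pi)^{-n/2}\sum_{m\ge0}H_{m,j}(b)\,t^{m-j-n/2}.
\end{gather}
This covers all $b$ in the algebra generated by $\alg$ and $[D,\alg]$. In general
the $H_{m,j}(b)$ depend on $\J$. We also define rational numbers $\kappa_{m,i}$ by
\begin{gather}\label{kappa}
 (1+s)^{2m+(n-k)/2}(1-s)^{2m+k/2}=\sum_{i\ge0}\kappa_{m,i}\,s^i .
\end{gather}

\begin{theorem}\label{main}
 Let $(\alg,D,\Hilbert)$ be the canonical triple of a compact semi-Riemannian
 spin manifold of signature $(n,k)$, and let $\J$ be any admissible fundamental
 symmetry. Then for all $m\ge0$ and $b\in\Gamma(\End S)$,
 \begin{gather}\label{maineq}
  \sum_{j=0}^N\frac{(-1)^j}{j!}\,\kappa_{m,N-j}\,H_{m,j}(b)=
  \begin{cases}
   \int_M\tr\bigl(b\,a_m(\Dirac^2)\bigr)&\textrm{if }N=5m,\\
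   0&\textrm{if }N>5m .
  \end{cases}
 \end{gather}
 If $2m<n$, the left hand side is equal to
 \begin{gather}\label{reseq}
  \frac{(4\pi)^{n/2}\,\Gamma(\frac n2-m)}{2}\sum_{j=0}^N\binom{m-\frac n2}{j}
  \kappa_{m,N-j}\Wres\bigl(b\,\Dirac^{2j}\Delta_\J^{2m-n-2j}\bigr).
 \end{gather}
 In particular, for $n\ge3$ and $f\in C^\infty(M)$,
 \begin{gather}\label{EH}
  \int_MfR=-\frac{24\,c(n)}{n(n-2)}\sum_{j=0}^5(-1)^{kj}\binom{1-\frac n2}{j}
  \kappa_{1,5-j}\Wres\bigl(fD^{2j}\Delta_\J^{2-n-2j}\bigr).
 \end{gather}
\end{theorem}
\begin{proof}
 Write $\int_M\tr(b\,\Phi_m)=(uv)^{-2m}\Pi(s,t)$. Comparison of (\ref{gen}) with
 (\ref{defH}) gives the identity of power series
 \begin{gather}\label{series}
  (1+s)^{2m+l/2}(1-s)^{2m+k/2}\sum_{j\ge0}\frac{(-s)^j}{j!}H_{m,j}(b)=\Pi(s,1).
 \end{gather}
 The right hand side is a polynomial of degree at most $5m$. Its coefficient of
 $s^{5m}$ is $\Pi(1,0)$, which is $\int_M\tr(b\,a_m(\Dirac^2))$ by Proposition
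 \ref{key}. Taking the coefficient of $s^N$ proves (\ref{maineq}). Next put
 $z=n/2-m>0$. By (\ref{mellin}),
 \begin{gather*}
  H_{m,j}(b)=\tfrac12(4\pi)^{n/2}\,\Gamma(z+j)\Wres\bigl(b\,\Dirac^{2j}\Delta_\J^{-2z-2j}\bigr),
 \end{gather*}
 and $(-1)^j\Gamma(z+j)/j!=\Gamma(z)\binom{-z}{j}$. This gives (\ref{reseq}).
 Equation (\ref{EH}) is the case $m=1$, $N=5$, $b=f$, by (\ref{a1}) and because
 $S$ has rank $2^{[n/2]}$.
\end{proof}

For $m=0$ we have $\kappa_{0,0}=1$ and $\kappa_{0,1}=(n-2k)/2$. The cases $N=0$
and $N=1$ of (\ref{maineq}) are then the two formulas of Theorem \ref{old}. Since
$n$ and $k$ can be read off from the spectral data, so can all the constants in
Theorem \ref{main}.

\begin{exa}
 For $(n,k)=(4,1)$ and $m=1$ the function (\ref{kappa}) is $(1+s)(1-s^2)^{5/2}$.
 Its first six coefficients are $1,1,-\frac52,-\frac52,\frac{15}8,\frac{15}8$.
 With $c(4)=8\pi^2$, equation (\ref{EH}) becomes (\ref{four}).
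\end{exa}

The proof of (\ref{maineq}) applies to every pair $P,Q$ as in Proposition
\ref{key}, for instance to the scalar wave operator of $g$ and the Laplacian of
$g^r$. It also applies to non-compact $M$. In that case we take $b$ with compact
support, replace the trace by the integral of the kernel over the diagonal, and
let $Q$ be any non-negative selfadjoint extension of $1+\frac12(D^*D+DD^*)$.
Indeed, compactness was used only for the expansion of the kernel of $e^{-tQ}$.
By finite propagation speed for $\cos(\tau\sqrt Q)$, this kernel agrees near any
point of the diagonal with a heat kernel on a compact manifold, up to
$O(t^\infty)$ with all derivatives (see \cite{CGT} for this argument).

\section{The number of terms}

To see that the bound $5m$ is not an artefact of the proof we compute $\Phi_1$ on
some three-dimensional tori. Let $x,y,z$ be the coordinates of $T^3$ and
$\xi,\eta,\zeta$ the dual variables. A prime denotes the derivative in $x$.

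\begin{lem}\label{oned}
 Let $P,Q$ be as in Proposition \ref{key}, on a trivial bundle over $T^3$ and
 with coefficients depending only on $x$. Suppose that
 \begin{gather*}
  p=\xi^2+V_+-V_-,\qquad q=\xi^2+V_++V_-,\qquad V_\pm=V_\pm(x,\eta,\zeta).
 \end{gather*}
 Let $\sigma_1$ and $\sigma_0$ be the parts of order one and zero of the symbol of
 $sP+tQ$, and suppose that $\tr\sigma_1=0$. Then
 \begin{gather}\label{onedeq}
  \int_{T^3}\tr_0\Phi_1=\int_{T^3}\Bigl\langle-\frac u{12}(uV_+'+vV_-')^2
  +\frac{s^2t^2}{3u}V_-'^{\,2}+\tr_0\bigl(\tfrac12\sigma_1^2-\sigma_0\bigr)\Bigr\rangle,
 \end{gather}
 where $\langle\cdot\rangle$ is the mean over the cotangent space with weight
 $e^{-sp-tq}$.
\end{lem}
\begin{proof}
 Both sides are rational, so we may assume $0<s<t$. At a given point a linear
 change of $(y,z)$ achieves (\ref{std}), and we use (\ref{rec}) and (\ref{mean}).
 The terms of $B_2$ which contain exactly one first order coefficient are
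 traceless. Those which contain two have the same trace as $\frac12\sigma_1^2$,
 and the coefficients of order zero contribute $-\sigma_0$.

 For fixed $\eta,\zeta$ the remaining terms are those of the Duhamel expansion for
 $\partial_\tau-\partial_x^2+V_\tau$ on the time interval $[0,u]$. Here
 $V_\tau=V_++V_-$ for $\tau<t$ and $V_\tau=V_+-V_-$ for $\tau>t$. For
 $\tau_1\le\tau_2$ a Gaussian integral gives
 \begin{gather*}
  \bigl(e^{(u-\tau_2)\partial_x^2}\,x\,e^{(\tau_2-\tau_1)\partial_x^2}\,x\,
  e^{\tau_1\partial_x^2}\bigr)(0,0)=(4\pi u)^{-1/2}\,C(\tau_1,\tau_2),
 \end{gather*}
 where $C(\tau_1,\tau_2)=2\tau_1(u-\tau_2)/u$ is the covariance of the Brownian
 bridge. The mean over $\xi$ of the remaining terms is therefore
 \begin{align*}
  &-\frac12\int_0^uC(\tau,\tau)V_\tau''\,d\tau
  +\iint_{0<\tau_1<\tau_2<u}C(\tau_1,\tau_2)V_{\tau_1}'V_{\tau_2}'\,d\tau_1d\tau_2\\
  &\qquad=-\frac{u^2}6V_+''-\frac{v(u^2+2st)}{6u}V_-''+\frac{u^3}{12}V_+'^{\,2}\\
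  &\qquad\quad+\frac{v(u^2+2st)}6V_+'V_-'
  +\Bigl(\frac{u^3}{12}-\frac{s^2t^2}u\Bigr)V_-'^{\,2}.
 \end{align*}
 This is integrated against a constant multiple of
 $e^{-uV_+-vV_-}\,dx\,d\eta\,d\zeta$. Integration by parts in $x$ replaces
 $V_\pm''$ by $V_\pm'(uV_+'+vV_-')$. Using $v^2=u^2-4st$ we arrive at the first
 two terms of (\ref{onedeq}).
\end{proof}

\begin{lem}\label{span}
 Let $k=1$ or $k=2$, $P=\Dirac^2$ and $Q=\Delta_{\J_r}^2$. As $g$ runs through
 the metrics of signature $(3,k)$ on $T^3$ and $r$ through their spacelike
 reflections, the functions $\int_{T^3}\tr_0\Phi_1$ span $\V_1$.
\end{lem}
\begin{proof}
 Passing from $(g,r)$ to $(-g,-r)$ replaces $(P,Q)$ by $(-P,Q)$. This changes the
 sign of $s$ and exchanges $u$ and $v$. So it is enough to treat $k=1$, and we may
 use examples of both signatures to do so.

 Let $f_2,f_3,\psi$ be periodic functions of $x$. We declare the frame
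 \begin{gather*}
  e_1=\partial_x,\qquad e_2=e^{f_2}\partial_y+\psi\,\partial_z,\qquad e_3=e^{f_3}\partial_z
 \end{gather*}
 to be orthonormal, with $g(e_a,e_a)=\epsilon_a=\pm1$, $\epsilon_1=1$ and
 $re_a=\epsilon_ae_a$, and we use it to trivialize the spinor bundle. The dual
 frame acts by $\gamma^a=\sqrt{\epsilon_a}\,\Gamma_a$, where the $\Gamma_a$ are
 anticommuting hermitian involutions. With $c_{abc}=g([e_a,e_b],e_c)$ the Koszul
 formula gives
 \begin{gather*}
  \Dirac=-\I\sum_a\gamma^a\bigl(e_a+\tfrac12\mathrm{div}\,e_a\bigr)
  +\tfrac\I4(c_{123}+c_{231}+c_{312})\gamma^1\gamma^2\gamma^3 .
 \end{gather*}
 We conjugate by the square root of the volume density. This does not change
 $\Phi_1$, it removes the divergence terms, and adjoints then refer to Lebesgue
 measure. If $X$ and $Y$ are the symmetric and the skew part of $\Dirac$, then
 $Q=1+X^2-Y^2$ and
 \begin{gather*}
  sP+tQ=t+uX^2-vY^2+s(XY+YX).
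 \end{gather*}
 Let $\eta_a$ be the symbol of $-\I e_a$. For $\langle\cdot\rangle$ the $\eta_a$
 are independent Gaussian variables, with variance $1/2u$ if $\epsilon_a=1$ and
 $1/2v$ if $\epsilon_a=-1$. We have $V_\pm=\sum_\pm\eta_a^2$, where $\sum_\pm$
 runs over those $a\in\{2,3\}$ with $\epsilon_a=\pm1$.

 Suppose first that $\psi=0$. Then $\Dirac=-\I\sum\gamma^ae_a$,
 $\eta_a'=f_a'\eta_a$ for $a=2,3$, $\sigma_0=t$ and
 \begin{gather*}
  \sigma_1=-\I u\sum\nolimits_+f_a'\eta_a\Gamma_1\Gamma_a
  +s\sum\nolimits_-f_a'\eta_a\Gamma_1\Gamma_a .
 \end{gather*}
 Consequently
 \begin{gather*}
  \langle(uV_+'+vV_-')^2\rangle=3f_2'^{\,2}+2f_2'f_3'+3f_3'^{\,2},\\
  v^2\langle V_-'^{\,2}\rangle=2\sum\nolimits_-f_a'^{\,2}+\Bigl(\sum\nolimits_-f_a'\Bigr)^2,\\
  \tfrac12\langle\tr_0\sigma_1^2\rangle=\frac u4\sum\nolimits_+f_a'^{\,2}
  -\frac{s^2}{4v}\sum\nolimits_-f_a'^{\,2}.
 \end{gather*}
 For $\epsilon=(1,1,-1)$ and $\epsilon=(1,-1,-1)$ respectively, the integrand on
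 the right of (\ref{onedeq}) is
 \begin{gather}
  -t-\frac u6f_2'f_3'+\Bigl(\frac{s^2t^2}{uv^2}-\frac{t^2}{4v}\Bigr)f_3'^{\,2},\label{ex1}\\
  -t+\Bigl(\frac{2s^2t^2}{3uv^2}-\frac u6\Bigr)f_2'f_3'
  +\Bigl(\frac{s^2t^2}{uv^2}-\frac{t^2}{4v}\Bigr)(f_2'^{\,2}+f_3'^{\,2}).\label{ex2}
 \end{gather}

 Suppose next that $f_2=f_3=0$ and $\epsilon=(1,1,-1)$. Then
 $X=-\I(\Gamma_1e_1+\Gamma_2e_2)$ and
 $Y=\Gamma_3e_3+\frac14\psi'\Gamma_1\Gamma_2\Gamma_3$. We find
 $V_+'=2\psi'\eta_2\eta_3$, $V_-'=0$, $\tr_0\sigma_0=t+v\psi'^{\,2}/16$ and
 \begin{gather*}
  \sigma_1=-\I\psi'\bigl(u+\tfrac v2\bigr)\eta_3\Gamma_1\Gamma_2
  +\tfrac s2\psi'(\eta_1\Gamma_2\Gamma_3+\eta_2\Gamma_3\Gamma_1).
 \end{gather*}
 This time the integrand is
 \begin{gather}\label{ex3}
  -t+\Bigl(\frac{u^2}{6v}+\frac u4-\frac{s^2}{8u}\Bigr)\psi'^{\,2}.
 \end{gather}

 Now vary $f_2,f_3,\psi$ in (\ref{ex1}), in (\ref{ex2}) with $s$ replaced by $-s$,
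 and in (\ref{ex3}). We see that the span for $k=1$ contains
 \begin{gather*}
  t,\quad u,\quad\frac{s^2t^2}{uv^2}-\frac{t^2}{4v},\quad\frac{4s^2t^2}{u^2v}-v,\quad
  \frac{s^2t^2}{u^2v}-\frac{t^2}{4u},\quad\frac{u^2}{6v}+\frac u4-\frac{s^2}{8u}.
 \end{gather*}
 The first two span the linear forms, and only the third has a double pole at
 $v=0$. Modulo linear forms the last three span the same space as
 $s^2t^2/(u^2v)$, $t^2/u$ and $u^2/v$, whose polar parts are linearly
 independent. So the six functions are a basis of $\V_1$.
\end{proof}

As a check, the three families have $\int R=2\int f_2'f_3'$ in the first two
cases and $R=\psi'^{\,2}/2$ in the third. At $(s,t)=(1,0)$ each of
(\ref{ex1})--(\ref{ex3}) does integrate to $-\frac1{12}\int R$.

\begin{theorem}\label{sharp}
 Let $m\ge1$, $n\ge3m$ and $m\le k\le n-m$. Then $H_{m,0}(1),\ldots,H_{m,5m}(1)$
 are linearly independent as functions of a canonical triple of signature $(n,k)$
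 and an admissible fundamental symmetry. Hence (\ref{maineq}) is the only way to
 write $\int_M\tr a_m(\Dirac^2)$ as a combination of these numbers with
 coefficients depending only on $m,n,k$, and there is no such formula which uses
 only $j<5m$. This applies to (\ref{EH}) for every indefinite signature with
 $n\ge3$.
\end{theorem}
\begin{proof}
 Let $Z_m\in\V_m$ be the average of $\tr_0\Phi_m$ over $M$. By (\ref{series}),
 the numbers $H_{m,j}(1)$ with $j\le5m$ are, up to a common positive factor, the
 coordinates of $Z_m$ in a fixed basis of $\V_m$. We have to show that the $Z_m$
 span $\V_m$.

 Consider the formal series $e^t\sum_iZ_i$, graded by the degree of homogeneity.
 It is the series which belongs to the pair $(P,Q-1)$. Its term of degree $i$ is
 multiplied by $\mu^i$ if $g$ is replaced by $\mu^{-1}g$ with $\mu>0$. It is also
 multiplicative for products of the tori in Lemma \ref{span} and flat tori. To see
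 this, note that the Dirac operator of such a product is a sum of odd operators in
 separate variables and separate Clifford generators. So $P$ and $Q-1$ are the
 sums of the corresponding operators of the factors, and operators from different
 factors commute. Their kernels take values in the even Clifford algebras of the
 factors, and $\tr_0$ is multiplicative on products of such elements.

 The assumptions on $n$ and $k$ allow us to obtain the signature $(n,k)$ from a
 flat torus and $m$ tori of signature $(3,1)$ or $(3,2)$. Let $\rho_i$ be the value
 of $Z_1+t$ for the $i$-th of these, and rescale its metric by $\mu_i^{-1}$. For
 the product, $Z_m$ is the term of degree $m$ in
 \begin{gather*}
  e^{-t}\prod_{i=1}^m\bigl(1+\mu_i\rho_i+O(\mu_i^2)\bigr).
 \end{gather*}
 This term is a polynomial in the $\mu_i$, and each of its coefficients lies in
 the span of the $Z_m$. Hence that span contains $t^{m-|A|}\prod_{i\in A}\rho_i$
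 for all $A\subset\{1,\ldots,m\}$. By the proof of Lemma \ref{span}, $t$ and the
 possible values of $\rho_i$ span $\V_1$. Finally, products of $m$ elements of
 $\V_1$ span $\V_m$. The remaining statements follow, since $H_{m,5m}$ has the
 coefficient $\pm1/(5m)!$ in (\ref{maineq}).
\end{proof}

\section{Fundamental symmetries which are not admissible}

Let $\J$ be a smooth fundamental symmetry of the canonical triple, and assume only
that it commutes with $\alg$. Then $\J$ is a smooth section of $\End S$ (see the
proof of \cite[Theorem 6.7]{S}) and defines a hermitian metric on $S$. The
differential operator $\Delta_\J^2$ has the principal symbol
\begin{gather*}
 q(\xi)=\tfrac12\bigl(\gamma(\xi)^*\gamma(\xi)+\gamma(\xi)\gamma(\xi)^*\bigr).
\end{gather*}
This matrix is positive definite for $\xi\ne0$. Indeed, a spinor $\psi$ in its
kernel is annihilated by $\gamma(\xi)$ and $\gamma(\xi)^*$. If $2g(\xi,\eta)=1$,
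then $|\psi|^2=\langle\psi,(\gamma(\xi)\gamma(\eta)+\gamma(\eta)\gamma(\xi))\psi\rangle=0$.
However $q$ need not be scalar, and then even the volume formula can fail.

\begin{exa}
 Let $(n,k)=(4,1)$ and $\J=\J_re^{\beta\chi}$ with $\beta\in\rz$. Since $\chi$
 anticommutes with $\J_r$, this is a fundamental symmetry. The eigenvalues of
 $q(\xi)$ are $\cosh(2\beta)|\xi|^2\pm2\sinh(2\beta)|\xi_+||\xi_-|$, each with
 multiplicity two, and $\int\tr_0e^{-q(\xi)}d\xi=\pi^2\cosh(2\beta)$. The trace
 theorem gives $c(4)\Dix(f\Delta_\J^{-4})=\cosh(2\beta)\int_Mf$.
\end{exa}

The remedy is to use $\Delta_\J^2$ only as a small damping term. For scalar
operators with complex metrics, semigroups of this kind are studied in \cite{BN}.
We rely on the following classical result (see \cite{Greiner} and
\cite[sections 1.7, 1.8]{Gilkey}). Let $L$ be a second order differential operator
on a hermitian bundle over $M$, whose principal symbol $\ell$ has positive definite
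real part for $\xi\ne0$. Then
\begin{gather*}
 e^{-\tau L}(x,x)\sim(4\pi)^{-n/2}\sum_{m\ge0}\tau^{m-n/2}e_m(L)(x)
\end{gather*}
uniformly in $x$. In coordinates with volume density $1$ at $x$,
\begin{gather}\label{seeley}
 e_m(L)(x)=\pi^{-n/2}\int_{\rz^n}E_m(\xi)\,d\xi,\qquad
 E_m(\xi)=\frac1{2\pi\I}\oint e^{-\lambda}\,r_{2m}(\xi,\lambda)\,d\lambda .
\end{gather}
The contour encloses the spectrum of $\ell(x,\xi)$, and $r_{2m}$ is a universal
noncommutative polynomial in $(\lambda-\ell(x,\xi))^{-1}$ and the derivatives of
the homogeneous parts of the symbol of $L$.

\begin{theorem}\label{limit}
 Let $\J$ be any smooth fundamental symmetry of the canonical triple which
 commutes with $\alg$. For $\varepsilon>0$ and $b\in\Gamma(\End S)$ write
 \begin{gather*}
  \Tr\bigl(b\,e^{-\tau(\I\Dirac^2+\varepsilon\Delta_\J^2)}\bigr)\sim
  (4\pi)^{-n/2}\sum_{m\ge0}I_m(b,\varepsilon)\,\tau^{m-n/2}.
 \end{gather*}
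 Then for all $m\ge0$,
 \begin{gather*}
  \lim_{\varepsilon\to0}I_m(b,\varepsilon)=\I^me^{-\I\pi(n-2k)/4}
  \int_M\tr\bigl(b\,a_m(\Dirac^2)\bigr).
 \end{gather*}
\end{theorem}
\begin{proof}
 Put $P=\Dirac^2$ and $L=\I P+\varepsilon\Delta_\J^2$. Fix a spacelike reflection
 $r$, and at a given point use coordinates in which $g$ and $g^r$ take the form
 (\ref{std}). By compactness the constants below can be chosen independently of
 the point.

 We first show that the limit exists and does not depend on $\J$. The function
 $E_m$ in (\ref{seeley}) is entire in $\xi$. If $\xi$ is complex and
 $\re\ell(\xi)\ge\delta|\xi|^2$, we choose the contour at distance one from the
 numerical range of $\ell(\xi)$. The resolvent has norm at most one there, and so
 \begin{gather}\label{bound}
  |E_m(\xi)|\le C_m(1+|\xi|)^{C_m}e^{-\delta|\xi|^2},\qquad 0\le\varepsilon\le1 .
 \end{gather}
 For real $\xi$ and $0\le\varphi\le\pi/4$ let
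 $T_\varphi\xi=(e^{-\I\varphi}\xi_+,e^{\I\varphi}\xi_-)$. Then
 $\re\I p(T_\varphi\xi)=\sin(2\varphi)|\xi|^2\ge\varphi|\xi|^2$. There are
 $c,C>0$ with $\re q(T_\varphi\xi)\ge(c-C\varphi)|\xi|^2$. For
 $\varepsilon C\le1/2$ we get
 \begin{gather*}
  \re\ell(T_\varphi\xi)\ge(\varphi/2+\varepsilon c)|\xi|^2 .
 \end{gather*}
 Since $E_m$ is holomorphic, the derivative of $\det T_\varphi\cdot E_m(T_\varphi\xi)$
 in $\varphi$ is a divergence in $\xi$. With (\ref{bound}) this shows that
 \begin{gather*}
  e_m(L)(x)=\pi^{-n/2}\det T_{\pi/4}\int_{\rz^n}E_m(T_{\pi/4}\xi)\,d\xi .
 \end{gather*}
 Here (\ref{bound}) holds with $\delta=\pi/8$, uniformly in $x$ and in small
 $\varepsilon\ge0$. By dominated convergence we may put $\varepsilon=0$ in the
 integrand, also after integration over $M$. The result involves only the symbol
 of $P$.

 We can therefore compute the limit with $Q=\Delta_{\J_r}^2$. By (\ref{seeley}),
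 $e_m(sP+tQ)(x)$ is holomorphic for $\re u>0$, $\re v>0$. For positive $u$ and $v$
 the operator $sP+tQ$ is a generalized Laplacian for a Riemannian metric, whose
 volume form is $u^{-l/2}v^{-k/2}$ times that of $g$. Hence
 \begin{gather*}
  e_m(sP+tQ)=u^{-l/2}v^{-k/2}a_m(sP+tQ).
 \end{gather*}
 By Lemma \ref{unique}, $a_m(sP+tQ)$ is a polynomial in $s,t,u^{-1},v^{-1}$, which
 reduces to $a_m(sP)=s^ma_m(P)$ at $t=0$. The identity extends to $s=\I$,
 $t=\varepsilon$ by analytic continuation. As $\varepsilon\to0$ we have $u\to\I$
 and $v\to-\I$, and the claim follows.
\end{proof}

\section{The noncommutative tori}

Let $\theta$ be any antisymmetric bilinear form on $\rz^n$. The algebra
$\alg_\theta$ consists of the series $\sum_{y\in\zz^n}a(y)U_y$ with rapidly
decreasing coefficients, where the unitaries $U_y$ satisfy
$U_yU_z=e^{\I\pi\theta(y,z)}U_{y+z}$. It carries the trace $\tau_\theta(a)=a(0)$
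and the derivations $\delta_aU_y=2\pi\I y_aU_y$. Let $\Sigma$ be the spinor module
of signature $(n,k)$, with Clifford generators $\gamma_1,\ldots,\gamma_n$. The
semi-Riemannian torus of \cite[section 7]{S} is the triple with
\begin{gather*}
 \Hilbert=L^2(\alg_\theta,\tau_\theta)\otimes\Sigma,\qquad D=\I^k\Dirac,\qquad
 \Dirac=-\I\sum_a\gamma_a\delta_a .
\end{gather*}
Its Sobolev scale is that of $1-\sum\delta_a^2$. Let $C_p$ be the span of the
$p$-fold products of the $\gamma_a$. By \cite[Lemma 7.4]{S},
$\pi(\Omega^p\alg_\theta)=\alg_\theta\otimes C_p$, and the junk forms of degree
$p\ge2$ are $\alg_\theta\otimes C_{p-2}$.

The center $\Cent$ of $\alg_\theta$ consists of the series supported in
\begin{gather*}
 \Lambda=\{y\in\zz^n\;;\;\theta(y,z)\in\zz\textrm{ for all }z\in\zz^n\}.
\end{gather*}
As in \cite{S} we compare the triple with that of the flat torus
$T^n=\rz^n/\zz^n$, but the comparison now has to respect the center. We multiply
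the $U_z$ by phases in such a way that
\begin{gather}\label{phase}
 U_yU_z=U_{y+z}\qquad\textrm{for }y\in\Lambda,\ z\in\zz^n .
\end{gather}
To achieve this, first define $U_y$ for $y\in\Lambda$ multiplicatively from a basis
of the free abelian group $\Lambda$. Then use (\ref{phase}) as a definition, with
$z$ running through representatives of the non-zero cosets of $\Lambda$.

We identify $\Hilbert$ with $L^2(T^n)\otimes\Sigma$ by
$U_z\mapsto e^{2\pi\I z\cdot x}$. Then $\Dirac$ becomes the flat Dirac operator. By
(\ref{phase}), $\Cent$ becomes the algebra of multiplications by smooth functions
which are invariant under the annihilator $\Lambda^\perp\subset T^n$ of $\Lambda$.
If $r$ is a $\Lambda^\perp$-invariant spacelike reflection of the flat torus, then
$\J_r\in\Cent\otimes\End\Sigma$. Such an $r$ need not be constant when
$\Lambda\ne0$. The next proof adapts the argument of \cite[Theorem 7.6]{S}, which
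is the case $\Lambda=0$.

\begin{theorem}\label{class}
 For every $\theta$, the admissible fundamental symmetries of
 $(\alg_\theta,D,\Hilbert)$ are exactly the $\J_r$, where $r$ is a
 $\Lambda^\perp$-invariant spacelike reflection of the flat torus.
\end{theorem}
\begin{proof}
 Let $r$ be such a reflection. Then $\J_r$ is smooth and satisfies
 $\J_r\chi\J_r=\chi^+$, because this holds on $T^n$. It has central entries, so it
 commutes with $\alg_\theta$. The entries of $r$ are central too. By (\ref{Jr}),
 conjugation by $\J_r$ therefore preserves each $\alg_\theta\otimes C_p$, and
 $\J_r$ is admissible.

 Conversely let $\J$ be admissible. Since $\gamma_a\in\pi(\Omega^1\alg_\theta)$,
 there are unique $r_{ba}\in\alg_\theta$ with
 \begin{gather*}
  (-1)^k\J\gamma_a\J=\sum_br_{ba}\gamma_b .
 \end{gather*}
 The left hand side commutes with $\alg_\theta$, so $r_{ba}\in\Cent$. Taking Krein
 adjoints gives $r_{ba}^*=r_{ba}$. Thus $r$ is a smooth invariant function on $T^n$
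 with values in the real matrices. From $\J^2=1$ and the Clifford relations we see
 that $r^2=1$ and that $r$ is $g$-orthogonal. For $\xi\in\rz^n$ the adjoint of
 $\gamma(\xi)$ in the scalar product of $\J$ is $\gamma(r\xi)$. So multiplication
 by the function $g(\xi,r\xi)$ is the operator
 $\frac12(\gamma(\xi)^*\gamma(\xi)+\gamma(\xi)\gamma(\xi)^*)$, which has
 non-negative spectrum. The non-degenerate symmetric form $g(\cdot,r\cdot)$ is
 therefore positive definite at each point, and $r$ is a spacelike reflection.

 The operator $\J_r\J$ commutes with $\Cent$ and with all $\gamma_a$, and hence with
 $\J_r$. It follows that $\J$ and $\J_r$ commute, so $(\J_r\J)^2=1$. On the other
 hand $\J_r\J$ is positive in the scalar product of $\J_r$. We conclude that
 $\J=\J_r$.
\end{proof}

\begin{theorem}\label{tori}
 Let $\theta$ be arbitrary. The triple $(\alg_\theta,D,\Hilbert)$ is
 $n^+$-summable. For every admissible $\J$ and every
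 $b\in\alg_\theta\otimes\End\Sigma$,
 \begin{gather*}
  c(n)\Dix(b\,\Delta_\J^{-n})=(\tau_\theta\otimes\tr_0)(b),\\
  \Dix(b\,D^2\Delta_\J^{-n-2})=(-1)^k\frac{n-2k}n\Dix(b\,\Delta_\J^{-n}).
 \end{gather*}
 Moreover the expansions (\ref{defH}) exist, and the left hand side of
 (\ref{maineq}) vanishes for all $m\ge1$ and $N\ge5m$.
\end{theorem}
\begin{proof}
 By Theorem \ref{class}, $\J$ is also an admissible fundamental symmetry of the
 flat torus, and this gives summability. Let $\Psi(b)$ be one of the two Dixmier
 traces in the statement, or $\Tr(b\,\Dirac^{2j}e^{-t\Delta_\J^2})$. This
 functional is norm continuous. Translation by $x\in\Lambda^\perp$ is a unitary
 which commutes with $D$, $\J$ and $\End\Sigma$, and which conjugates the operator
 $U_y$ into $e^{2\pi\I y\cdot x}U_y$. Hence $\Psi$ vanishes on
 $U_y\otimes\End\Sigma$ unless $y\in\Lambda$. It follows that
 $\Psi(b)=\Psi(b_\Lambda)$, where $b_\Lambda$ is the part of the series of $b$
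 supported in $\Lambda$. Now $b_\Lambda$ is a smooth matrix function on $T^n$ with
 $\int\tr_0b_\Lambda=(\tau_\theta\otimes\tr_0)(b)$. All assertions follow from
 Theorem \ref{main} for the flat torus, on which $a_m(\Dirac^2)=0$ for $m\ge1$.
\end{proof}

For $b\in\alg_\theta$ the two displayed formulas are those conjectured in
\cite[section 8]{S}. The case $m=1$ says that the Einstein--Hilbert functional
defined by (\ref{EH}) vanishes on these tori for every admissible $\J$, including
those for which the metric $g^r$ is curved.

\section{Outlook}

The right hand side of (\ref{EH}) contains only $D$, $\J$, the dimension and the
signature. It can serve as a definition of the Einstein--Hilbert action for every
smooth semi-Riemannian spectral triple for which the residues exist. We have
proved that it is independent of the admissible $\J$ for manifolds and for the
noncommutative tori. We do not know abstract conditions which guarantee this. Even
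for $m=0$, where the question was raised in \cite{S}, our results settle only these
two classes.

Theorem \ref{sharp} shows that the bound $5m$ is optimal for $m=1$ in all
indefinite signatures with $n\ge3$, but for $m\ge2$ it requires at least $m$
timelike directions. It remains open whether fewer terms suffice for the higher
coefficients of a Lorentzian manifold.

\end{document}
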